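\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\vac{|0\rangle}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\def\la{\lambda}
\def\si{\sigma}
\def\De{\Delta}
\def\ot{\otimes}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\cN{\mathcal N}
\def\hh{\mathfrak h}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Bosonization of vertex superalgebras and the large charge polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
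We consider simple, strongly finitely generated vertex superalgebras with a torus action that is trivial on the associated variety. We prove that the lowest conformal weight at a given charge is governed by a rational quadratic form and a rational polytope, and is exactly quasi-polynomial deep inside each normal cone of the polytope. For every vertex of the polytope we construct a bosonization: a simple extension containing a lattice vertex algebra whose free bosons generate the torus. No conformal vector, invariant bilinear form or $C_2$-cofiniteness is assumed. The results apply, for instance, to the simple $W$-superalgebras of type I at every level.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Charged vertex algebras}

By a vertex algebra we mean a vertex superalgebra over $\CC$. As in \cite{K}, it has a vacuum $\vac$, a translation operator $T$, fields $Y(a,z)=\sum a_{(k)}z^{-k-1}$, and a $\la$-bracket $[a_\la b]=\sum_{k\ge0}\la^k a_{(k)}b/k!$.

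Let $P\simeq\ZZ^r$ be a lattice with dual $P^\vee$. A \emph{charged} vertex algebra has a decomposition $V=\bigoplus V^n_\De$ by \emph{charge} $n\in P$ and \emph{conformal weight} $\De$. Charges add under all products, $a_{(k)}b$ has weight $\De_a+\De_b-k-1$, and $T$ raises the weight by $1$. The charge grading amounts to an action of the torus $\mathrm{Hom}(P,\CC^\times)$ by automorphisms. Throughout, elements are taken homogeneous, and ideals and submodules graded, with respect to charge, weight and parity.

The quotient $R_V=V/\mathrm{span}\{a_{(-2)}b\}$ is a supercommutative algebra \cite{Z}. The spectrum of its reduced quotient is the \emph{associated variety} of $V$. We will use three conditions:
\begin{itemize}
\item[(V1)] the weights lie in $\frac12\ZZ_+$, the weight zero subspace is $\CC\vac$, and the charges that occur generate $P$;
\item[(V2)] $V$ is simple and strongly finitely generated;
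\item[(V3)] every element of $R_V$ of nonzero charge is nilpotent.
\end{itemize}
Condition (V3) says that the torus fixes every point of the associated variety. It holds whenever the charged strong generators are odd. We denote by $\De(n)$ the lowest weight occurring in $V^n$.

\subsection{Continuous symmetry and free fields}

Bakalov and De Sole \cite{BDS} studied vertex algebras strongly generated by a free boson $h$ and two fields of charges $\pm1$ whose $\la$-brackets close on $h$. When $h$ has nonzero level and the brackets are homogeneous, they found the rank one lattice vertex algebras, the quotients of affine $s\ell_2$, and the quotients of a new family $V^d_{-1}$, which they represented by free fields. Such a list cannot be expected for arbitrary generators. One can still ask whether its main feature is general, that is, whether charge is always carried by free fields.

\begin{problem}\label{p1}
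Given $V$ satisfying (V1) and (V2), decide whether $V$ embeds in a vertex algebra in which the charges are measured by free bosons and carried by their vertex operators. If it does, determine $\De(n)$ for large $n$.
\end{problem}

The torus need not be generated by fields of $V$, so the bosons have to be constructed. We show that such an embedding, defined precisely in Section \ref{s-lat}, exists if and only if (V3) holds.

\subsection{Earlier work}

Many embeddings of this kind are known. The triplet algebras \cite{Ka} and the Feigin--Tipunin algebras \cite{FT} are defined inside lattice vertex algebras, and the simple $N=4$ algebra of central charge $-9$ lies in a $\beta\gamma bc$ system \cite{A2}. In \cite{CLR}, a free-field realization is the starting point for describing the category of modules. These realizations were found one family at a time.

General results are available in the rational case, where no extension is needed. Mason \cite{Ma} proved a conjecture of Dong and Mason \cite{DM} on lattice subalgebras of strongly regular vertex operator algebras, and Han \cite{H} showed that derivations of such algebras are inner.

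Our proof borrows several ideas. Passing to large charge is the basis of the semi-infinite construction of Feigin and Stoyanovsky \cite{FS}. Periodicity at large charge appears, as a hypothesis, in the work of Wen and Wang on quantum Hall states \cite{WW}. Twisting by a negative definite lattice comes from \cite{FST,A1}. Fields are inverted in \cite{MSV,A3,ADS}, and interpolation in the exponent is due to Mathieu \cite{Mt}. The main new step is to produce a field that can be inverted. It rests on a Noetherian property that is uniform over all charges.

\subsection{Plan of the paper}

Section \ref{s-main} contains the statements. In Section \ref{s-prel} we prove the Noetherian property. We use it in Section \ref{s-form} to find the quadratic form, and in Section \ref{s-poly} to find non-nilpotent fields and the polytope. In Section \ref{s-inv} we invert such a field and correct it to a vertex operator. The bosonization is assembled in Section \ref{s-bos}.

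\section{Main results}\label{s-main}

\subsection{Lattice vertex algebras}\label{s-lat}

Let $L$ be an integral lattice with form $(\,\cdot\,|\,\cdot\,)$. The lattice vertex algebra $V_L$ is the sum of the Fock spaces $\pi_\mu$ $(\mu\in L)$ for the free bosons $L\ot\CC$; see \cite[Section 5.4]{K}. The highest weight vector $e^\mu\in\pi_\mu$ has the field
\begin{equation}\label{vop}
Y(e^\mu,z)=q^\mu z^{\mu_{(0)}}
\exp\Bigl(-\sum_{k<0}\frac{z^{-k}}k\mu_{(k)}\Bigr)
\exp\Bigl(-\sum_{k>0}\frac{z^{-k}}k\mu_{(k)}\Bigr).
\end{equation}
This formula defines invertible \emph{shift operators} $q^\mu$ on every $V_L$-module.

Fix a positive definite form $P\times P\to\QQ$ and an integral sublattice $L\subset P$ of finite index. A \emph{bosonization} of $V$ is a charged vertex algebra $\wh V\supset V$, with weights bounded below, that contains $V_L$ so that $e^\mu$ is homogeneous of charge $\mu$ and $\mu_{(0)}$ acts on $\wh V^n$ as $(\mu|n)$. In this situation
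\begin{equation}\label{dec}
V\subset\wh V=\bigoplus_{j\in P/L}V_{L+j}\ot A_j\,,
\end{equation}
where $A_0$ is the commutant of $V_L$, and the torus acts only on the first factors.

By \eqref{dec}, $\De(n)$ then grows quadratically. On the other hand, if $a\in V^n$ is not nilpotent in $R_V$, then $\De(kn)\le k\De_a$. Hence (V3) is necessary for a bosonization to exist.

\subsection{Generalized free fermions}\label{s-gff}

Let $F_d$ be freely generated by odd fields $\psi^\pm$ of charge $\pm1$ and weight $(d+2)/2$, with $[\psi^+{}_\la\psi^-]=\la^{d+1}$ and $[\psi^\pm{}_\la\psi^\pm]=0$. For $d\ge1$ it has no fields of weight one and no conformal vector. We have
\[
\De(n)=\tfrac12n^2+\tfrac{d+1}2\,|n|\,,
\]
and $\psi^+\mapsto e^1$, $\psi^-\mapsto T^{d+1}e^{-1}$ is a bosonization $F_d\subset V_\ZZ$. Exchanging the two fields gives a second one.

Now let $(\nu|\nu)=-1$. In $F_d\ot V_{\ZZ\nu}$, the elements $-\nu$ and $\psi^\pm\ot e^{\pm\nu}$ satisfy, after rescaling, the $\la$-brackets of $V^d_{-1}$ (cf.\ \cite{A1,CDS}). The twist has cancelled the quadratic growth of $\De(n)$. Our proof performs the same twist on an arbitrary $V$.

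\subsection{The large charge polytope}

Given a form on $P$ and $\si\in P^\vee\ot\RR$, put
\[
\De_\si(n)=\De(n)-\tfrac12(n|n)-\pr\si n\,.
\]
A function on $P$ is called \emph{periodic} if it is invariant under a sublattice of finite index. For a vertex $\si$ of a polytope in $P^\vee\ot\RR$, let $C_\si\subset P\ot\RR$ be the open cone on which $\si$ is larger than every other vertex.

\begin{theorem}\label{tA}
Let $V$ satisfy {\rm(V1)--(V3)}. There is a positive definite form $P\times P\to\QQ$ with the following properties.
\begin{enumerate}
\item[(a)] The set $\Sigma$ of all $\si$ for which $\De_\si$ is bounded below is a nonempty convex polytope with rational vertices.
\item[(b)] For every vertex $\si$ there is a periodic function $p_\si$ such that
\[
\De(n)\ge\tfrac12(n|n)+\pr\si n+p_\si(n)\,,\qquad n\in P\,.
\]
In any closed cone contained in $C_\si\cup\{0\}$, equality holds for all but finitely many $n$.
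\end{enumerate}
\end{theorem}

The proof is completed in Section \ref{s-pfA}. For $r=1$ the theorem says that $\De(n)$ is a quadratic quasi-polynomial for $n\gg0$ and for $n\ll0$.

\subsection{Solution of Problem \ref{p1}}

\begin{theorem}\label{tB}
Let $V$ satisfy {\rm(V1)--(V3)}, and equip $P$ with the form of Theorem \ref{tA}. For every vertex $\si$ of\/ $\Sigma$ there is a bosonization $\wh V\supset V_L$ such that{\rm:}
\begin{enumerate}
\item[(a)] $L$ is even and $e^\mu$ has weight $\frac12(\mu|\mu)+\pr\si\mu$.
\item[(b)] For every finite-dimensional subspace $F\subset\wh V$ there is $\mu\in L$ with $q^\mu F\subset V$.
\item[(c)] $\wh V$ is simple, and a conformal vector of\/ $V$ defining its weight grading is also one for $\wh V$.
\end{enumerate}
\end{theorem}

This is proved in Section \ref{s-bos}. Applying (b) to the span of $\vac$ and the $e^\mu$ for a basis of $L$, we see that $V$ itself contains $e^\mu$ for a set of $\mu$ generating $L$. Thus $\wh V$ is obtained from $V$ by inverting finitely many of its own fields.

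\begin{corollary}\label{cW}
Theorems \ref{tA} and \ref{tB} hold for every $V$ satisfying {\rm(V1)} and {\rm(V2)} whose charged strong generators are odd. In particular, they hold for the simple graded quotient of the $W$-algebra $W^k(\mathfrak g,f)$, for every level $k$ and every even nilpotent $f$, when $\mathfrak g$ is $s\ell(m|n)$ with $m\ne n$, $ps\ell(n|n)$ or $osp(2|2n)$.
\end{corollary}

Here the charge comes from the grading $\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$, in which $\mathfrak g_0$ is the even part, and $P$ is generated by the charges that occur. The corollary is immediate: odd elements of $R_V$ have square zero, and $W^k(\mathfrak g,f)$ has strong generators of positive weights indexed by a homogeneous basis of $\mathfrak g^f$ \cite{KW}.

The polytope also decides whether an extension is needed; see Section \ref{s-pfC}.

\begin{corollary}\label{cP}
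Under {\rm(V1)--(V3)}, $V$ is a bosonization of itself if and only if\/ $\Sigma$ is a point.
\end{corollary}

\begin{remark}
We do not prove that $\wh V$ is strongly finitely generated, and we do not describe $V$ inside $\wh V$ by screening operators.
\end{remark}

\section{Preliminary observations}\label{s-prel}

\subsection{Algebras with weights bounded below}\label{s-bb}

Let $U$ be a vertex algebra whose weights are bounded below but may be negative. The \emph{Li filtration} $F^pU$ is spanned by the vectors $a^1_{(-k_1-1)}\cdots a^s_{(-k_s-1)}\vac$ with $k_i\ge0$ and $\sum k_i\ge p$. We need two facts from \cite{Li}. First, $\gr U$ is a supercommutative differential algebra generated by $R_U=F^0U/F^1U$, on which $a_{(-1)}$ acts as multiplication by the class of $a$ in $R_U$. Second, for each $k$, the space $F^pU$ lies in the span of all $a_{(-k)}b$ when $p$ is large. Hence, for every $w$,
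\begin{equation}\label{fin}
F^pU\text{ has no nonzero elements of weight }\le w\text{ when }p\gg0\,.
\end{equation}
Note also that elements of negative weight are nilpotent in $R_U$.

Let $\mathfrak a\subset U$ be a finite-dimensional space of free bosons with nondegenerate form. Then $U$ is the tensor product of a Fock space and the \emph{vacuum space} $\Omega$, the common kernel of all $a_{(k)}$ with $a\in\mathfrak a$, $k>0$ \cite[Section 3.5]{K}. The projection $U\to\Omega$ commutes with the $a_{(0)}$. It changes a vector of weight $0$ by terms
\begin{equation}\label{proj}
a^1_{(-k_1)}\cdots a^s_{(-k_s)}w\,,\qquad a^i\in\mathfrak a,\quad k_i>0,\quad w\text{ of negative weight},
\end{equation}
and these are nilpotent in $R_U$.

Finally, let $x\in U$ be even of weight $0$, and put $X=x_{(-1)}$. The commutator $[X,Y(u,z)]$ is a combination of the fields of the $x_{(k)}u$ with $k\ge0$, whose weights are at most $\De_u-1$. So if $A$ is $T$ or a mode of $u$, the iterated commutators $A_i=[\cdots[A,X],\dots,X]$ vanish for $i$ above a bound depending only on $\De_u$. We have
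\begin{equation}\label{bin}
AX^t=\sum_i\binom ti X^{t-i}A_i\,.
\end{equation}
We call $U$ \emph{irreducible} if it has no nonzero proper submodule over itself.

\begin{lemma}\label{l-inj}
If $U$ is irreducible and $x$ is not nilpotent in $R_U$, then $X$ is injective.
\end{lemma}
\begin{proof}
By \eqref{bin}, the vectors killed by a power of $X$ form a submodule. It does not contain $\vac$.
\end{proof}

\subsection{First consequences of the hypotheses}

From now on, $V$ satisfies (V1)--(V3). We fix a norm on $P\ot\RR$ and on its dual.

\begin{lemma}\label{l-first}
$V$ is irreducible, every $V^n$ is nonzero, and $\De(n)\ge c|n|^2-c'$ for some constants $c,c'>0$.
\end{lemma}
\begin{proof}
A proper submodule $M$ has only positive weights. Then $\CC[T]M$ is a proper ideal, so $M=0$. For $a\ne0$, the vectors $b$ with $Y(a,z)b=0$ form a proper submodule, by locality. Hence the set of charges that occur is closed under addition. Every nonzero vector generates $\vac$, so this set is a group, and it equals $P$.

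The estimate is an argument of Levi \cite{Le}. Choose finitely many generators $a_i$ of $R_V$, and $k\ge2$ such that $a_i^k=0$ for the charged ones. For such an even $a_i$, the relation $T^{jk}(a_i^k)=0$ in $\gr V$ expresses $(T^ja_i)^k$ through monomials of the same weight with a larger sum of squares of the orders of derivatives. So $\gr V$ is spanned by monomials in which no charged factor $T^ja_i$ occurs $k$ times. A monomial of charge $n$ has at least $\mathrm{const}\cdot|n|$ charged factors, and the estimate follows.
\end{proof}

\subsection{Technical results}\label{s-tech}

Fix $\theta\in P^\vee\ot\RR$ that is \emph{generic}: $\pr\theta n\notin\frac12\ZZ$ for $n\ne0$. For each $\xi\in P^\vee$, the function $\De(n)-\pr{\xi+\theta}n$ attains its minimum at a unique point $n_\xi$, and $|n_\xi|=O(1+|\xi|)$. Let $E_\xi$ be the lowest weight subspace of $V^{n_\xi}$, and put
\begin{equation}\label{dxi}
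\delta_\xi(j)=\De(n_\xi+j)-\De(n_\xi)-\pr\xi j\;\ge\;\pr\theta j\,.
\end{equation}

For $a\in V^m$ and $k\in\ZZ$, the \emph{shifted mode}
\[
a_{[k]}=a_{(k-\pr\xi m)}
\]
is an operator depending on $\xi$. It adds $m$ to the charge and $\ell+\pr\xi m$ to the weight, where $\ell=\De_a-k-1$. We say that it has \emph{type} $(m,\ell)$. A \emph{word} is a product of shifted modes, and its type is the sum of their types. By \eqref{dxi},
\begin{equation}\label{kill}
a_{[k]}E_\xi=0\quad\text{for}\quad k\ge\rho(a):=\lfloor\De_a-\pr\theta m\rfloor\,.
\end{equation}
Since $V$ is irreducible, $\delta_\xi(j)$ is the least $\ell$ for which some word of type $(j,\ell)$ is nonzero on $E_\xi$.

\begin{lemma}\label{l-red}
Let $b$ be a word of type $(j,\ell)$ made of shifted modes of $a^1,\dots,a^s$. There are finitely many $v^\alpha\in V^j$, of weights at most $\ell+\sum\rho(a^i)$, such that on every $E_\xi$ the word $b$ is a combination of shifted modes of the $v^\alpha$ of type $(j,\ell)$, with coefficients polynomial in $\xi$.
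\end{lemma}
\begin{proof}
Let $a^i$ have charge $m_i$, put $t_i=\rho(a^i)-\pr\xi{m_i}$, and let $p$ be a common order of locality. For $u\in E_\xi$, locality and \eqref{kill} show that
\[
\prod_{i<i'}(z_i-z_{i'})^p\prod_iz_i^{t_i}\;Y(a^1,z_1)\cdots Y(a^s,z_s)u
\]
is a power series. Its component $G$ in the weight of $bu$ is a homogeneous polynomial of degree
\[
g=p\tbinom s2+\ell+\sum\bigl(\rho(a^i)-\De_{a^i}\bigr).
\]
The vector $bu$ is a linear combination of the coefficients of $G$, and this combination does not depend on $\xi$. Define $v^\alpha$ by
\[
\sum_\alpha w^\alpha v^\alpha=\prod_{i<i'}(w_i-w_{i'})^p\;Y(a^1,w_1)\cdots Y(a^s,w_s)\vac\,.
\]
By associativity \cite[Section 3.5]{FHL}, $G(1+w_1,\dots,1+w_s)$ is the corresponding component of $\prod(1+w_i)^{t_i}\sum w^\alpha Y(v^\alpha,1)u$. Only $|\alpha|\le g$ contributes to the terms of degree at most $g$, and these $v^\alpha$ have the stated weights.
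\end{proof}

\begin{proposition}\label{p-noe}
Every set $S$ of words has a finite subset $S_0$ such that, for all $\xi$ and all $u\in E_\xi$, the condition $S_0u=0$ implies $Su=0$.
\end{proposition}
\begin{proof}
Let $\mathcal A\subset\prod_\xi\End E_\xi$ be the algebra spanned over the polynomial ring $\CC[\xi]$ by the words of type $(0,0)$. It is a version of the Zhu algebra \cite{Z,DSK} with parameters. For $v\in V^0$ of integral weight, put $o(v)=v_{(\De_v-1)}$. By Lemma \ref{l-red}, these elements span $\mathcal A$ over $\CC[\xi]$. We filter $\mathcal A$ by the weight of $v$.

Let $a\in V^m$, $b\in V^{-m}$ with $\De_a+\De_b\in\ZZ$, and put $t=\rho(a)-\pr\xi m$. By \eqref{kill}, the Borcherds identity on $E_\xi$ reads
\[
\sum_{i\ge0}\binom ti\,o(a_{(l+i)}b)=\sum_{i\ge0}(-1)^i\binom li\,a_{(t+l-i)}\,b_{(\De_a+\De_b-t-l-2+i)}\,.
\]
For $l=-2$ the right-hand side vanishes, because $\rho(a)+\rho(b)\le\De_a+\De_b$. For $l=-1$, $m=0$ and $\De_a\in\ZZ$, it equals $o(a)o(b)$. Therefore $\gr\mathcal A$ is a quotient of $R'[\xi]$, where $R'$ is the part of $R_V$ of charge $0$ and integral weight. The algebra $R'$ is finitely generated and supercommutative, so $\mathcal A$ is left Noetherian.

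Consider the left ideal generated by all products $b'b$ of type $(0,0)$, where $b\in S$ and $b'$ is a word. It is generated by those with $b$ in a finite set $S_0$. If $S_0u=0$, then all these products kill $u$. If $bu$ were nonzero for some $b\in S$, irreducibility would provide $b'$ with $0\ne b'bu\in E_\xi$, a contradiction.
\end{proof}

A subset of a lattice of rank $r$ is called \emph{large} if it has positive upper density with respect to the cubes $[-R,R]^r$, and \emph{negligible} otherwise. A set $Z\subset P^\vee$ is \emph{uniform} if it is large and every word that is nonzero on one $E_\xi$ with $\xi\in Z$ is nonzero for all $\xi\in Z$ outside a negligible set. It is \emph{prime} if any two words that are each nonzero somewhere on $Z$ are both nonzero at some point of $Z$.

\begin{corollary}\label{c-noe}
Every large set $Y\subset P^\vee$ contains a uniform set. Every set $Y\subset P^\vee$ is a finite union of prime sets.
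\end{corollary}
\begin{proof}
By Proposition \ref{p-noe}, the sets $Y(S)=\{\xi\in Y\mid SE_\xi=0\}$ satisfy the descending chain condition. A minimal large one is uniform. One that is not prime is the union of two smaller ones.
\end{proof}

\section{The quadratic form}\label{s-form}

\subsection{Periodicity on a uniform set}

\begin{lemma}\label{l-jump}
For each $d\in P^\vee$, the averages of $|n_{\xi+d}-n_\xi|$ over the cubes are bounded.
\end{lemma}
\begin{proof}
Put $f(\xi)=\max_n(\pr{\xi+\theta}n-\De(n))$ and $g_\xi(\eta)=f(\xi+\eta)-f(\xi)-\pr\eta{n_\xi}$. The maximum is attained at $n_\xi$, so
\[
0\le g_\xi(\eta)\le\pr\eta{n_{\xi+\eta}-n_\xi}\,.
\]
For fixed $\eta$, the sum of the right-hand side over $[-R,R]^r$ telescopes to $O(R^r)$. Hence $g_\xi(\eta)$ has bounded averages. Finally,
\[
\pr\eta{n_{\xi+d}-n_\xi}\le g_\xi(d+\eta)-g_\xi(d)\le g_\xi(d+\eta)\,,
\]
and we let $\pm\eta$ run over a basis of $P^\vee$.
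\end{proof}

Let $Z$ be uniform, and put $\delta(j)=\min_{\xi\in Z}\delta_\xi(j)$. For each $j$, we have $\delta_\xi(j)=\delta(j)$ for all $\xi\in Z$ outside a negligible set. Call $(d,N)\in P^\vee\times P$ a \emph{period} if
\begin{equation}\label{per}
\delta(j+N)=\delta(j)+\pr dj+\delta(N)\,,\qquad j\in P\,.
\end{equation}
The periods form a group.

\begin{lemma}\label{l-per}
The group of periods projects isomorphically onto sublattices of finite index in $P^\vee$ and in $P$. The formula $(N|j)=\pr dj$ defines a positive definite rational form, and
\[
\delta(j)=\tfrac12(j|j)+\pr\tau j+p(j)
\]
with $\tau$ rational and $p$ periodic.
\end{lemma}
\begin{proof}
Let $d_0\in P^\vee$. Among sufficiently many translates of $Z$ by multiples of $d_0$, two have a large intersection. So $Z\cap(Z-d)$ is large for some positive multiple $d$ of $d_0$. By Lemma \ref{l-jump}, $n_{\xi+d}-n_\xi$ takes a constant value $N$ on a large subset of it. On that subset,
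\[
\delta_{\xi+d}(j)=\delta_\xi(j+N)-\delta_\xi(N)-\pr dj\,.
\]
Given $j$, we can choose $\xi$ so that all three values agree with those of $\delta$. Thus $(d,N)$ is a period, and the projection to $P^\vee$ has finite index. By \eqref{per}, $N=0$ forces $d=0$. The first claim follows by comparing ranks.

For two periods, $\pr d{N'}=\delta(N+N')-\delta(N)-\delta(N')$, so the form is symmetric. It is nondegenerate by the first claim. By \eqref{per}, the function $\delta(j)-\frac12(j|j)$ changes by a rational constant when $j$ is shifted by $N$, so it is linear plus periodic. Since $\delta(j)\ge\pr\theta j$, the form is positive definite.
\end{proof}

\subsection{An upper bound}

\begin{lemma}\label{l-up}
For every period $(d,N)$ we have $\De(kN)\le\frac12k^2(N|N)+O(k)$ as $k\to+\infty$.
\end{lemma}
\begin{proof}
Apply Proposition \ref{p-noe} to the set of all words of type $(N,\delta(N))$, and let $S_0$ be the resulting finite set. Given $k$, choose $\xi\in Z$ with $\delta_\xi(iN)=\delta(iN)$ for $0\le i\le k$. By \eqref{per}, the function $\delta(j)-\pr{id+\theta}j$ is minimal at $j=iN$. Since $\delta_\xi\ge\delta$, with equality at that point, $n_{\xi+id}=n_\xi+iN$. It follows that $\delta_{\xi+id}(N)=\delta(N)$ for $0\le i<k$. So the words of type $(N,\delta(N))$ map $E_{\xi+id}$ to $E_{\xi+(i+1)d}$. They have no common kernel there, by irreducibility, and hence neither do the words of $S_0$.

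Composing $k$ words of $S_0$, we obtain a nonzero map $E_\xi\to E_{\xi+kd}$. It is the value at $\xi$ of a word of type $(kN,\delta(kN))$, made of $O(k)$ shifted modes of elements from a fixed finite set. By Lemma \ref{l-red}, $V^{kN}$ has a nonzero element of weight at most $\delta(kN)+O(k)$.
\end{proof}

\subsection{The minimizing sets}

For $\xi\in Z$, put $\si_\xi=\xi+\tau-(n_\xi|\,\cdot\,)$. The inequality $\delta_\xi\ge\delta$ becomes
\begin{equation}\label{minor}
\De_{\si_\xi}(n_\xi+j)\ge\De_{\si_\xi}(n_\xi)+p(j)\,,
\end{equation}
with equality when $\delta_\xi(j)=\delta(j)$. Together with Lemma \ref{l-up}, this gives $(N|N)=\lim2\De(kN)/k^2$ for $N$ in a sublattice of finite index. So the form depends neither on $Z$ nor on $\theta$, and we fix it from now on.

The set $\Sigma$ of Theorem \ref{tA} is convex. It is bounded, by Lemma \ref{l-up} applied to the periods $\pm(d,N)$. Let $\cN_\si\subset P$ be the set on which $\De_\si$ attains its minimum, and put
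\[
\Sigma_0=\{\si\in\Sigma\mid\cN_\si\text{ is large}\}\,.
\]
Each $\si\in\Sigma_0$ is rational, because the differences of points of $\cN_\si$ span $P\ot\QQ$.

\begin{proposition}\label{p-cone}
For every nonempty open cone $C\subset P\ot\RR$ there is $\si\in\Sigma_0$ such that $\cN_\si\cap C$ is large.
\end{proposition}
\begin{proof}
Choose a nonempty open cone $C'$ with closure in $C\cup\{0\}$, and a uniform set $Z$ inside $\{(n|\,\cdot\,)\mid n\in C'\}$. Let $j_0$ minimize $p$. By \eqref{minor}, all $\si_\xi$ lie in $\Sigma$, and $n_\xi+j_0\in\cN_{\si_\xi}$ for all $\xi\in Z$ outside a negligible set. The $\si_\xi$ lie in a translate of a lattice, and $\Sigma$ is bounded. So $\si_\xi$ has a constant value $\si$ on a large subset of $Z$. There $(n_\xi|\,\cdot\,)=\xi+\tau-\si$, and the claim follows.
\end{proof}

We record one more observation. Let $n\in\cN_\si$, $\xi\in P^\vee$ and $\tau=\si+(n|\,\cdot\,)-\xi$. Then
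\begin{equation}\label{conv}
\De(n+j)-\De(n)-\pr\xi j\ge\tfrac12(j|j)+\pr\tau j\,,
\end{equation}
with equality exactly when $n+j\in\cN_\si$. In particular, $n=n_\xi$ whenever $|\theta-\tau|$ is less than a positive constant that depends only on the form.

\section{Non-nilpotent fields and the polytope}\label{s-poly}

\subsection{The twisted algebra}\label{s-W}

Fix $\si\in\Sigma_0$, and let $P_0=\{m\in P\mid(m|P)\subset2\ZZ\}$. Let $\hh^+$ and $\hh^-$ be two orthogonal copies of $P\ot\CC$, with forms $(\,\cdot\,|\,\cdot\,)$ and $-(\,\cdot\,|\,\cdot\,)$. All inner products in the lattice
\[
\Lambda=\{a^++b^-\mid a,b\in P,\ a-b\in P_0\}
\]
are even, so $V_\Lambda$ can be defined with the trivial cocycle. Consider the subalgebra
\[
W=\bigoplus_{a^++b^-\in\Lambda}V^b\ot\pi_{a^++b^-}\subset V\ot V_\Lambda\,.
\]
We call $a^++b^-$ the \emph{momentum} of a summand. We define the weight on $W$ as the total weight minus $\pr\si b$. The lowest weight of a summand is then
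\begin{equation}\label{low}
\De_\si(b)+\tfrac12(a|a)\,,
\end{equation}
so the weights of $W$ are bounded below.

The algebra $W$ is irreducible. Indeed, a submodule is stable under $\hh^\pm$ and the $e^{m^+}$ with $m\in P_0$, so it has the form $\bigoplus M^b\ot\pi_{a^++b^-}$. Applying the fields of $v\ot e^{m^++m^-}$, for $v\in V^m$, shows that $\bigoplus M^b$ is a submodule of $V$.

\subsection{Existence of non-nilpotent fields}

For $m\in P_0$, let $X_m\subset V^m$ be the subspace of weight $\frac12(m|m)+\pr\si m$. For $x\in X_m$, the element $\wt x=x\ot e^{m^-}\in W$ has weight $0$.

\begin{proposition}\label{p-x}
Let $\mathcal M\subset\cN_\si$ be large. Let $\mathcal D\subset P$ be such that, for each $n\in\mathcal M$, the set $n+\mathcal D$ contains all of $\mathcal M$ except a negligible subset. Then there are $m\in\mathcal D\cap P_0$ and $x\in X_m$ such that $\wt x$ is not nilpotent in $R_W$.
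\end{proposition}
\begin{proof}
We may assume that $\mathcal M$ lies in one coset $n_0+P_0$. Put $\cN=\cN_\si\cap(n_0+P_0)$ and $\xi(n)=(n-n_0|\,\cdot\,)$. Choose a generic $\theta$ close to $\si+(n_0|\,\cdot\,)$. By \eqref{conv}, $n_{\xi(n)}=n$ for all $n\in\cN$. Write $E(n)=E_{\xi(n)}$. For $x\in X_m$ and $u\in E(n)$, put
\[
x\circ u=x_{(-1-(m|n))}u=x_{[-1-(m|n_0)]}u\,.
\]
A comparison of weights shows that the higher modes of $x$ kill $u$. It also shows that if $x\circ u\ne0$, then $n+m\in\cN$ and $x\circ u\in E(n+m)$. Consequently,
\begin{equation}\label{circ}
\wt x_{(-1)}\bigl(u\ot e^{a^++n^-}\bigr)=(x\circ u)\ot e^{a^++(n+m)^-}.
\end{equation}

We claim that for every $n\in\cN$ and every nonzero $u\in E(n)$ there are $m\in\mathcal D\cap P_0$ and $x\in X_m$ with $x\circ u\ne0$. The idea is to transport the vacuum vector to another charge. Choose a uniform set $Z\subset\xi(\mathcal M)$ and a point $\xi(n_1)\in Z$. The space $E(n_1)$ generates $V$, so some word $b$ maps $E(n_1)$ onto $\CC\vac$. Let $u_{[k]}$ be the shifted mode that equals $u_{(-1)}$ at $\xi(n_1)$. The word $u_{[k]}b$ is nonzero on $E(n_1)$. By uniformity, it is nonzero on $E(n_1+m)$ for some $m\in\mathcal D$ with $\xi(n_1+m)\in Z$. At this new point, $u_{[k]}=u_{(-1-(m|n))}$, and $bE(n_1+m)$ has charge $m$ and weight
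\[
\De(n_1+m)-\De(n_1)-(m|n_1)=\tfrac12(m|m)+\pr\si m\,.
\]
So $u_{(-1-(m|n))}x\ne0$ for some $x\in X_m$. By skew-symmetry this vector is $\pm x\circ u$, which proves the claim.

By Proposition \ref{p-noe}, there are finitely many such elements $x_1,\dots,x_s$ with no common kernel on any $E(n)$, $n\in\cN$. By \eqref{circ}, there are arbitrarily long products of the operators $(\wt x_i)_{(-1)}$ that are nonzero on a fixed vector of $W$. Suppose that all $\wt x_i$ are nilpotent in $R_W$. Then every sufficiently long product maps $F^pW$ to $F^{p+1}W$ for all $p$. These operators preserve the weight, so this contradicts \eqref{fin}.
\end{proof}

\subsection{Proof of Theorem \ref{tA}}\label{s-pfA}

Let $S_\si$ be the semigroup generated by those $m\in P_0$ for which some $\wt x$, $x\in X_m$, is not nilpotent in $R_W$. Such an $x$ is even. Taking for $\mathcal D$ the complement of a hyperplane, we see that $S_\si$ generates a sublattice $L_\si$ of finite index. Let $K_\si$ be the interior of the convex cone spanned by $S_\si$. We use a standard fact about semigroups: in any closed cone inside $K_\si\cup\{0\}$, all but finitely many points of $L_\si$ belong to $S_\si$.

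By Lemma \ref{l-inj} and \eqref{low},
\begin{equation}\label{mono}
\De_\si(n+m)\le\De_\si(n)\,,\qquad n\in P,\ m\in S_\si\,.
\end{equation}
Let $p_\si(n)$ be the minimum of $\De_\si$ on $n+L_\si$. It is attained, since the values of $\De_\si$ are discrete. By \eqref{mono}, part (b) of the theorem holds with $K_\si$ in place of $C_\si$.

Next we show that $\Sigma_0$ is finite. Suppose it is not. For each $\si\in\Sigma_0$, choose $n_\si\in\cN_\si$ and a nonzero $m_\si\in S_\si\cap K_\si$. Since $(P^\vee\ot\RR)/P^\vee$ is compact, there is a generic $\theta$ such that, for infinitely many $\si$, the class of $\si+(n_\si|\,\cdot\,)$ has a representative $\tau_\si$ as close to $\theta$ as required after \eqref{conv}. For these $\si$, let
\[
Y_\si=\{\si+(n_\si+km_\si|\,\cdot\,)-\tau_\si\mid k\in\ZZ_+\}\subset P^\vee.
\]
By \eqref{conv}, for $\xi\in Y_\si$ we have $\delta_\xi(j)\ge\frac12(j|j)+\pr{\tau_\si}j$. For a given $j\in L_\si$, equality holds when $k$ is large. In particular,
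\begin{equation}\label{sum}
\delta_\xi(j)+\delta_\xi(-j)\ge(j|j)\,,\qquad\xi\in\textstyle\bigcup Y_\si\,.
\end{equation}
By Corollary \ref{c-noe}, some prime subset of $\bigcup Y_\si$ has infinite intersection with $Y_\si$ for infinitely many $\si$. Let $\si,\si'$ be two of these, and let $j\in L_\si\cap L_{\si'}$. By primeness, a single $\xi$ satisfies both
\[
\delta_\xi(j)\le\tfrac12(j|j)+\pr{\tau_\si}j\,,\qquad
\delta_\xi(-j)\le\tfrac12(j|j)-\pr{\tau_{\si'}}j\,.
\]
Now \eqref{sum} gives $\pr{\tau_\si-\tau_{\si'}}j\ge0$ for all such $j$, so $\tau_\si=\tau_{\si'}$. Thus infinitely many points of $\Sigma$ are congruent modulo the lattice $P^\vee+(P|\,\cdot\,)$. This is impossible, because $\Sigma$ is bounded.

Every nonempty open cone meets some $S_\si$. To see this, apply Proposition \ref{p-cone} to a smaller cone, and then Proposition \ref{p-x} with $\mathcal D$ the set of lattice points of the given cone. As $\Sigma_0$ is finite, the closures of the $K_\si$ cover $P\ot\RR$.

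Finally, let $\si'\in\Sigma$ and $m\in S_\si$. By \eqref{mono}, $\De_{\si'}(km)\le k\pr{\si-\si'}m$ for $k\ge0$. Hence $\si\ge\si'$ on $K_\si$. It follows that $\Sigma$ is the convex hull of $\Sigma_0$, that $\Sigma_0$ is its set of vertices, and that $K_\si\subset C_\si$. The covering property then gives $K_\si=C_\si$. \qed

\section{Inverting a field of weight zero}\label{s-inv}

The field $\wt x$ need not commute with itself, because $W$ may have elements of negative weight. In this section we invert it and then remove this defect.

\begin{proposition}\label{p-inv}
Let $U$ be a vertex algebra with weights bounded below. Let $h,x\in U$ be even, of weights $1$ and $0$, with $[h_\la h]=\alpha\la$, $\alpha\ne0$, and $h_{(0)}x=x$. Assume that $X=x_{(-1)}$ is injective. Then $\wh U=\CC[X^{\pm1}]\ot_{\CC[X]}U$ is a vertex algebra containing $U$. It has even elements $e_k$ $(k\in\ZZ)$ of weight $0$ and $d$ of weight $1$, all commuting with each other and with themselves, such that
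\begin{equation}\label{half}
\begin{gathered}
e_0=\vac\,,\qquad(e_k)_{(-1)}e_l=e_{k+l}\,,\qquad Te_k=k\,d_{(-1)}e_k\,,\\
[h_\la e_k]=ke_k\,,\qquad[h_\la d]=\la\,,\qquad d_{(0)}=0\,.
\end{gathered}
\end{equation}
They commute with every element of $U$ that commutes with $h$ and $x$. Their shift operators $q^k$ satisfy $q^kv\in U$ for each $v\in\wh U$ and all $k\gg0$.
\end{proposition}

\subsection{Interpolation in the exponent}

For $u,v\in U$ and $k\in\ZZ$, there is a polynomial $\Phi$ with coefficients in $\wh U$ such that
\begin{equation}\label{interp}
(X^su)_{(k)}(X^tv)=X^{s+t}\,\Phi(s,t)\,,\qquad s,t\in\ZZ_+\,.
\end{equation}
Indeed, by \eqref{bin}, the function $\Phi$ defined by this equation is a polynomial in $t$ of degree bounded independently of $s$. By skew-symmetry and \eqref{bin}, applied also to $T$, the same holds with $s$ and $t$ exchanged.

Adjoin a variable $D$, thought of as $\log X$, and put $\wt U=\CC[D]\ot\wh U$, with $D$ of weight $0$. We define products on $\wt U$ by \eqref{interp}, where each of $s,t$ is now an integer plus a formal variable $\varepsilon$, and $X^\varepsilon=e^{\varepsilon D}$. After the common power of $X$ is removed, each vertex algebra axiom is a polynomial identity in the exponents, with a bounded number of terms. It holds for large integers, hence identically. So $\wt U$ is a vertex algebra with weights bounded below. The operator $\partial_D$ is a derivation of $\wt U$, and its kernel is the subalgebra $\wh U$.

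By \eqref{interp}, an element commuting with a subalgebra $U'\ni x$ also commutes with $\wt{U'}$. So, in constructing $e_k$ and $d$, we may assume that $U$ is generated by $h$ and $x$. This will give the claim about commuting elements.

\subsection{A commutative logarithm}

Let $I^p\subset\wt U$ be spanned by the vectors $a^1_{(k_1)}\cdots a^s_{(k_s)}\vac$, where each $a^i$ either is $h$ or has weight $\le0$, and the weights of the latter elements add up to at most $-p$. Then $I^p$ is stable under $T$, and $I^p_{(k)}I^{p'}\subset I^{p+p'}$ for all $k$. Using commutators, we may take all $k_i<0$, with the modes of $h$ on the left. If $\epsilon$ is the lowest weight of $U$, the remaining factor lies in $F^{p'}\wt U$ for some $p'\ge p+\epsilon$. By \eqref{fin}, $I^p$ has no nonzero elements of weight $\le0$ when $p$ is large. Also, all elements of $I^1$ are nilpotent in $R_{\wt U}$.

\begin{lemma}\label{l-dar}
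There is an even element $c$ of weight $0$ such that $c-D\vac\in I^1\cap\wh U$, $[h_\la c]=\vac$ and $[c_\la c]=0$.
\end{lemma}
\begin{proof}
We have $h_{(0)}D\vac=\vac$. By \eqref{proj}, the projection $c$ of $D\vac$ to the vacuum space of $h$ has the first two properties. We now correct it step by step, using the homotopy formula for the variational complex (cf.\ \cite{BDK}).

Let $B$ be the commutant of $h$ in $\wh U$. The modes $c_{(k)}$, $k\ge0$, commute with $\partial_D$ and with all $h_{(l)}$, $l\ge0$. So they preserve $B$, and $\omega(\la)=[c_\la c]$ has coefficients in $B$. Also $J=h-\alpha Tc$ lies in $B$. The coefficients of $\omega$ have weights $\le-1$, so they lie in $I^p$ for some $p\ge1$.

On $M=(B\cap I^p)/(B\cap I^{p+1})$, consider the operators $\partial_k=c_{(k)}$ and $y_k=-J_{(-1-k)}$ for $k\ge0$. All terms involving $\omega$ act as zero on $M$. Therefore
\begin{gather*}
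[\partial_k,\partial_l]=[y_k,y_l]=0\,,\qquad[\partial_k,y_l]=\delta_{kl}\,,\\
[T,\partial_k]=-k\partial_{k-1}\,,\qquad[T,y_k]=(k+1)y_{k+1}\,.
\end{gather*}
The $\partial_k$ lower the weight, so $M$ is a sum of Fock spaces for these operators. Hence $\mathcal E=\sum y_k\partial_k$ is diagonalizable with eigenvalues in $\ZZ_+$. It commutes with $T$. Define $\iota\colon M[\mu]\to M$ by $\iota(\mu^kv/k!)=y_kv$. Then
\[
T\iota(f)=\iota((T+\mu)f)\,,\qquad[c_\la\iota(f)]=f(\la)+\iota([c_\la f])\,,\qquad\iota([c_\mu v])=\mathcal Ev\,.
\]
For $b\in M$, put $\nabla b=[c_\la b]+[b_\la c]=[c_\la b]-[c_{-\la-T}\,b]$. For $b'=\iota(\omega(\mu))$ we obtain
\begin{align*}
\nabla b'&=\omega(\la)-\omega(-\la-T)+\iota\bigl([c_\la\omega(\mu)]-[c_{-\la-\mu-T}\,\omega(\mu)]\bigr)\\
&=2\omega(\la)+\iota([c_\mu\omega(\la)])=(\mathcal E+2)\,\omega(\la)\,,
\end{align*}
by skew-symmetry and the Jacobi identity for $c,c,c$. Since $\nabla\mathcal E=(\mathcal E+1)\nabla$, the element $b=-(\mathcal E+1)^{-1}b'$ satisfies $\nabla b=-\omega$.

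Lift $b$ to an even element of weight $0$ in $B\cap I^p$, and replace $c$ by $c+b$. The first two properties are kept, and the new $\omega$ has coefficients in $I^{p+1}$. After finitely many steps, $\omega=0$.
\end{proof}

\subsection{Proof of Proposition \ref{p-inv}}

Write $c=D\vac+b$ and put $d=Tc$, which lies in $\wh U$. We claim that, for a formal variable $t$,
\begin{equation}\label{exp}
e^{tc_{(-1)}}\vac=X^tv(t)\quad\text{with a polynomial }v(t)\in\wh U[t]\,.
\end{equation}
The series $v(t)$ is the solution of $v'=K(t)v$, $v(0)=\vac$, where $K(t)=X^{-t}(c_{(-1)}-D)X^t$. By \eqref{interp}, $K(t)$ maps $\wh U$ to $\wh U[t]$.

The class of $x$ is invertible in $R_{\wt U}$, so $X^{-1}$ preserves the Li filtration of $\wt U$. For $w\in F^p\wt U$ and $s\in\ZZ_+$, it follows that
\[
X^{-s}(X^s\vac)_{(-1)}w\equiv w\mod F^{p+1}\wt U\,.
\]
The left-hand side is a polynomial in $s$. Differentiating at $s=0$, we find that $D$ preserves the filtration and acts on $\gr\wt U$ as $(D\vac)_{(-1)}$. Hence $K(t)$ acts on $\gr\wt U$ as multiplication by the class of $b$, which is nilpotent. By \eqref{fin}, all sufficiently long products $K(t_1)\cdots K(t_l)$ kill $\vac$. So the Picard iteration for $v(t)$ terminates, and \eqref{exp} is proved.

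Put $e_k=X^kv(k)$. By Lemma \ref{l-dar}, the series \eqref{exp} satisfy \eqref{half} and the commutativity relations when the exponents are formal. These are polynomial identities in the exponents, so they hold for integers. By \eqref{half}, $Y(e_k,z)$ has the form \eqref{vop} with $\mu$ replaced by $kd$, and this defines $q^k$. Solving \eqref{vop} for $q^k$ and using \eqref{interp}, we see that $X^{-k}q^kv$ is a polynomial in $k$ for each $v\in\wh U$. Hence $q^kv\in U$ for $k\gg0$. \qed

\section{Construction of the bosonization}\label{s-bos}

\subsection{Inverting $r$ fields}\label{s-r}

Fix a vertex $\si$ of $\Sigma$, and let $W$ be as in Section \ref{s-W}. By Section \ref{s-pfA}, there are elements $\wt x_1,\dots,\wt x_r$, not nilpotent in $R_W$, with linearly independent charges. We will apply Proposition \ref{p-inv} $r$ times, obtaining irreducible algebras
\[
W=W_0\subset W_1\subset\dots\subset W_r=\wh W\,.
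\]
The $i$-th step produces a nonzero $\mu_i\in P_0$ orthogonal to the earlier ones, a field $d_i$, and fields $e_{i,k}$ of momentum $k\mu_i^-$. These fields commute with those of the earlier steps, with $\hh^+$, with $(\mu_i^\perp)^-\subset\hh^-$, and with all $e^{m^+}$, $m\in P_0$.

Suppose that $W_{i-1}$ has been constructed. Every element of $W_{i-1}$ is mapped into $W$ by a product of the operators inverted so far. On $W$, the operator $(\wt x_i)_{(-1)}$ is injective, so by \eqref{fin} the element $\wt x_i$ is not nilpotent in $R_{W_{i-1}}$. Multiplying a power of it by suitable $e_{j,k}$ with $j<i$, we get a non-nilpotent element of weight $0$ and momentum $\mu_i^-$, where $\mu_i\ne0$ is orthogonal to $\mu_1,\dots,\mu_{i-1}$. Let $x$ be its projection to the vacuum space of
\[
\mathfrak a=\hh^+\oplus(\mu_i^\perp)^-\oplus\CC d_1\oplus\dots\oplus\CC d_{i-1}\,,
\]
on which the form is nondegenerate. By \eqref{proj}, $x$ is not nilpotent, so $x_{(-1)}$ is injective by Lemma \ref{l-inj}.

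Put $h=-\mu_i^-/(\mu_i|\mu_i)$. Both $x$ and $h$ commute with $\mathfrak a$, hence with the Virasoro element $\omega^{\mathfrak a}$ of $\mathfrak a$. They therefore commute with every $e$ satisfying $\omega^{\mathfrak a}_{(0)}e=Te$. This includes all $e^{m^+}$ and all $e_{j,k}$ with $j<i$. Proposition \ref{p-inv} now gives $W_i$, $d_i$ and $e_{i,k}$. Every nonzero submodule of $W_i$ meets $W_{i-1}$, so $W_i$ is irreducible. The zero modes of the earlier $d_j$ vanish on $W_i$, since they commute with $x_{(-1)}$.

Put $L=\bigoplus\ZZ\mu_i$. For $\mu=\sum k_i\mu_i$, define
\[
J_\mu=\mu^++\sum k_id_i\,,\qquad
e^\mu=(e_{1,k_1})_{(-1)}\cdots(e_{r,k_r})_{(-1)}\,e^{\mu^+}.
\]
Then $[{J_\mu}_\la J_{\mu'}]=(\mu|\mu')\la$ and $(J_\mu)_{(0)}=\mu^+_{(0)}$. The field of $e^\mu$ is a product of commuting vertex operators, so it is given by \eqref{vop} for the boson $J_\mu$. Thus these elements generate a copy of $V_L$ in $\wh W$.

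The shift operator $q^\mu$ is the product of the shift operators of the factors, and that of $e^{\mu^+}$ preserves $W$. Choose $k_r$ large, then $k_{r-1}$ large, and so on. By Proposition \ref{p-inv}, any given finite-dimensional subspace of $\wh W$ is then mapped into $W$ by $q^\mu$.

\subsection{Proof of Theorem \ref{tB}}

It remains to remove the auxiliary lattice $\Lambda$. The subspace $\mathfrak n=\{a^++a^-\mid a\in P\ot\CC\}$ is isotropic. Let $\mathcal C$ be its commutant in $\wh W$, and let $\wh V$ be the quotient of $\mathcal C$ by the ideal generated by the central subspace $\mathfrak n$.

Write $\wh W=\bigoplus_{\nu\in\Lambda}\Omega_\nu\ot\pi_\nu$ with respect to $\hh^+\oplus\hh^-$. Then $\mathcal C$ is freely generated from the spaces $\Omega_{n^++n^-}$ by the negative modes of $\mathfrak n$. So $\wh V$ has the components $\wh V^n\simeq\Omega_{n^++n^-}$. The same construction applied to $W$ returns $V$, because modulo the ideal
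\[
Y(u\ot e^{m^++m^-},z)\,(v\ot e^{n^++n^-})\equiv Y(u,z)v\ot e^{(m+n)^++(m+n)^-}.
\]
Therefore $V\subset\wh V$. Adding back $\pr\si n$ to the weight on $\wh V^n$ gives a grading that extends that of $V$.

By \eqref{half}, $[{a^-}_\la d_i]=-(a|\mu_i)\la$. Hence the $J_\mu$ and the $e^\mu$ lie in $\mathcal C$. As $V_L$ is simple, it embeds in $\wh V$. The zero mode of $J_\mu$ acts on $\wh V^n$ as $(\mu|n)$, and $e^\mu$ has charge $\mu$ and the weight stated in (a). The lattice $L\subset P_0$ is even.

Part (b) follows from the end of Section \ref{s-r}, since $q^\mu$ preserves $\mathcal C$. The operators $q^\mu$ preserve the quantity $\De-\frac12(n|n)-\pr\si n$, which is bounded below on $V$. By (b), the weights of $\wh V$ are bounded below, so $\wh V$ is a bosonization.

A nonzero ideal of $\wh V$ is stable under the $q^\mu$. By (b) it meets $V$, so it contains $\vac$. Finally, let $\omega^V$ be a conformal vector of $V$, and let $\omega^\Lambda$ be that of $V_\Lambda$. The operator $(\omega^V+\omega^\Lambda)_{(0)}-T$ vanishes on $W$. If it vanishes on $W_{i-1}$, it commutes with the operator inverted at the $i$-th step, and so it vanishes on $W_i$. The same argument applies to the difference between $(\omega^V+\omega^\Lambda)_{(1)}$ and the total weight. On $\Omega_\nu$ with $\nu\in\mathfrak n$, we have $\omega^\Lambda_{(0)}=\nu_{(-1)}$ and $\omega^\Lambda_{(1)}=0$. Hence $\omega^V$ is a conformal vector of $\wh V$. \qed

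\subsection{Proof of Corollary \ref{cP}}\label{s-pfC}

If $V$ is a bosonization of itself, then by \eqref{dec} the function $\De(n)$ is a quadratic polynomial plus a periodic function on all of $P$. So $\Sigma$ is a point.

Conversely, let $\Sigma=\{\si\}$. Then $K_\si=P\ot\RR$, so $S_\si$ is a group. Given a non-nilpotent $\wt x$, we can therefore find non-nilpotent $\wt y_1,\dots,\wt y_s$ such that
\[
\wt x_{(-1)}(\wt y_1)_{(-1)}\cdots(\wt y_s)_{(-1)}\vac
\]
has momentum $0$. This vector is nonzero by Lemma \ref{l-inj} and has weight $0$, so it is a multiple of $\vac$ by (V1). Thus $\wt x$ is invertible in $R_W$, and so is each element $x$ used in Section \ref{s-r}. By \eqref{fin}, each $x_{(-1)}$ is already bijective on $W$. Hence $\wh W=W$ and $\wh V=V$. \qed

\begin{thebibliography}{MSV}

\bibitem[A1]{A1} D.~Adamovi\'c, \emph{Lie superalgebras and irreducibility of $A_1^{(1)}$-modules at the critical level}, Comm. Math. Phys. 270 (2007).

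\bibitem[A2]{A2} D.~Adamovi\'c, \emph{A realization of certain modules for the $N=4$ superconformal algebra and the affine Lie algebra $A_2^{(1)}$}, Transform. Groups 21 (2016).

\bibitem[A3]{A3} D.~Adamovi\'c, \emph{Realizations of simple affine vertex algebras and their modules: the cases $\widehat{sl(2)}$ and $\widehat{osp(1,2)}$}, Comm. Math. Phys. 366 (2019).

\bibitem[ADS]{ADS} T.~Arakawa, X.~Dai, B.~Song, \emph{Faithful localization of vertex algebra modules}, arXiv:2610.34953.

\bibitem[BDS]{BDS} B.~Bakalov, A.~De Sole, \emph{Non-linear Lie conformal algebras with three generators}, Selecta Math. 14 (2009).

\bibitem[BDK]{BDK} A.~Barakat, A.~De Sole, V.~G.~Kac, \emph{Poisson vertex algebras in the theory of Hamiltonian equations}, Jpn. J. Math. 4 (2009).

\bibitem[CDS]{CDS} T.~Creutzig, X.~Dai, B.~Song, \emph{Feigin--Semikhatov duality at the critical level}, arXiv:2607.02155.

\bibitem[CLR]{CLR} T.~Creutzig, S.~Lentner, M.~Rupert, \emph{An algebraic theory for logarithmic Kazhdan--Lusztig correspondences}, arXiv:2306.11492.

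\bibitem[DSK]{DSK} A.~De Sole, V.~G.~Kac, \emph{Finite vs affine $W$-algebras}, Jpn. J. Math. 1 (2006).

\bibitem[DM]{DM} C.~Dong, G.~Mason, \emph{Integrability of $C_2$-cofinite vertex operator algebras}, Int. Math. Res. Not. (2006), arXiv:math/0601569.

\bibitem[FST]{FST} B.~L.~Feigin, A.~M.~Semikhatov, I.~Yu.~Tipunin, \emph{Equivalence between chain categories of representations of affine $sl(2)$ and $N=2$ superconformal algebras}, J. Math. Phys. 39 (1998).

\bibitem[FS]{FS} B.~L.~Feigin, A.~V.~Stoyanovsky, \emph{Functional models for representations of current algebras and semi-infinite Schubert cells}, Funct. Anal. Appl. 28 (1994).

\bibitem[FT]{FT} B.~L.~Feigin, I.~Yu.~Tipunin, \emph{Logarithmic CFTs connected with simple Lie algebras}, arXiv:1002.5047.

\bibitem[FHL]{FHL} I.~B.~Frenkel, Y.-Z.~Huang, J.~Lepowsky, \emph{On axiomatic approaches to vertex operator algebras and modules}, Mem. Amer. Math. Soc. 104 (1993).

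\bibitem[H]{H} J.~Han, \emph{Inner derivations and automorphism groups of vertex operator algebras}, arXiv:2611.28814.

\bibitem[K]{K} V.~G.~Kac, \emph{Vertex algebras for beginners}, 2nd ed., Amer. Math. Soc., 1998.

\bibitem[KW]{KW} V.~G.~Kac, M.~Wakimoto, \emph{Quantum reduction and representation theory of superconformal algebras}, Adv. Math. 185 (2004).

\bibitem[Ka]{Ka} H.~G.~Kausch, \emph{Extended conformal algebras generated by a multiplet of primary fields}, Phys. Lett. B 259 (1991).

\bibitem[Le]{Le} H.~Levi, \emph{On the structure of differential polynomials and on their theory of ideals}, Trans. Amer. Math. Soc. 51 (1942).

\bibitem[Li]{Li} H.~Li, \emph{Abelianizing vertex algebras}, Comm. Math. Phys. 259 (2005).

\bibitem[MSV]{MSV} F.~Malikov, V.~Schechtman, A.~Vaintrob, \emph{Chiral de Rham complex}, Comm. Math. Phys. 204 (1999).

\bibitem[Ma]{Ma} G.~Mason, \emph{Lattice subalgebras of strongly regular vertex operator algebras}, arXiv:1110.0544.

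\bibitem[Mt]{Mt} O.~Mathieu, \emph{Classification of irreducible weight modules}, Ann. Inst. Fourier 50 (2000).

\bibitem[WW]{WW} X.-G.~Wen, Z.~Wang, \emph{Classification of symmetric polynomials of infinite variables: construction of Abelian and non-Abelian quantum Hall states}, Phys. Rev. B 77 (2008), 235108.

\bibitem[Z]{Z} Y.~Zhu, \emph{Modular invariance of characters of vertex operator algebras}, J. Amer. Math. Soc. 9 (1996).

\end{thebibliography}

\end{document}
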